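\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Nondegenerate superintegrable systems of arbitrary order and algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superintegrable family is a linear space of potentials on an
$n$-dimensional manifold, each of which admits $2n-1$ functionally
independent constants of the motion, polynomial or rational in the
momenta. The structure theory of such families has been developed mainly
for constants of second order. Here we allow any order, any dimension
$n\ge2$ and any analytic metric. We prove that a Riemannian family has
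dimension at most $n+2$, and that the families of dimension $n+2$ are
nondegenerate. We then classify the nondegenerate families that separate in
orthogonal coordinates. All are given by one formula, whose data are a tree
of projective lines, a polynomial on each line, and $n$ integer
frequencies. The constants of the motion can be taken polynomial exactly
when the frequencies agree along each line. A nondegenerate family with
equal frequencies, separable or not, is of second order.
\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\ge2$ with metric $g$, and
consider the classical Hamiltonian
\begin{equation}\label{ham}
H=\sum_{i,j}g^{ij}(x)p_ip_j+V(x).
\end{equation}
All data are holomorphic, or real analytic when we speak of Riemannian
metrics. We call $H$ {\bf superintegrable} if it has $2n-1$ functionally
independent constants of the motion that are rational in the momenta, with
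coefficients analytic on $M$. It is {\bf polynomially superintegrable} if
these can be chosen polynomial in the momenta. A {\bf superintegrable
family} is a vector space $\V$ of potentials, containing the constants, all
of whose members are superintegrable. Nothing is assumed about the orders of
the constants of the motion, or about how they vary with $V$.

We call $\V$ {\bf nondegenerate} if $\dim\V=n+2$ and there is a point with
the following property: $V$ and $dV$ can be prescribed arbitrarily there,
and the nonzero potentials with $V=0$, $dV=0$ have an invertible Hessian.
Such points are {\bf regular}, and they form a dense open set. The canonical
equations of Kalnins, Kress and Miller \cite{KKM07} describe the special
case in which this Hessian is a multiple of the metric.

In that special case, and for second order constants, a great deal is known.
There are ten nondegenerate potentials in complex Euclidean 3-space
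\cite{KKM07}, and the conformally flat 3D systems are classified in
\cite{CK}. In higher dimensions the systems with $n(n+1)/2$ second order
constants are governed by algebraic equations \cite{KSV1,KSV2}, which are
related to Frobenius algebras \cite{Vol}. At higher order there are many
examples with $n+2$ parameters. Among them are the caged anisotropic
oscillator \cite{EV}, the extended Kepler--Coulomb system \cite{VE}, the
systems of Tremblay, Turbiner and Winternitz \cite{TTW} and of Post and
Winternitz \cite{PW}, and their subgroup separable generalizations
\cite{KKM10}, some of which are not conformally flat \cite{KKM13}. All of
these separate in orthogonal coordinates. It is natural to ask whether a
family of high order can have more parameters, and what the complete list of
such examples is. We know of no earlier answer in general dimension.

We show that $n+2$ is the maximum at every order on a Riemannian manifold
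(Theorem \ref{bound}). Our main result (Theorem \ref{main}) is that the
separable nondegenerate superintegrable families are exactly
\[
H=\frac1{V_e}\left(\sum_{i=1}^n\frac{k_i^2F(u_i)}{\xi'(u_i)}\,p_i^2+V_a\right),
\qquad V_a=\sum_{i=1}^n\frac{a(u_i)}{F(u_i)\xi'(u_i)} .
\]
Here the coordinates $u_i$ are points on a tree of projective lines, the
$k_i$ are positive integers, and $F,\xi,a,e$ are polynomials on each line,
with $\xi$ vanishing at the $u_i$. The family is polynomially
superintegrable if and only if $k_i=k_j$ whenever $u_i$ and $u_j$ lie on the
same line. In particular, every such family comes from a second order one by
rescaling the separated momenta, which is the device introduced in
\cite{TTW}. For equal frequencies we need no separability at all
(Theorem \ref{iso}). For unequal frequencies the assumption cannot be
dropped for complex metrics, and we leave open whether it can be dropped for
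Riemannian ones.

Our strategy is as follows. In a nondegenerate family every regular point is
an equilibrium of some potential. Superintegrability forces the Birkhoff
normal form there to be a function of its quadratic part. For a separable
family this becomes an infinite list of residue identities, and these can
hold only if the $n$ coordinate lines are pieces of a single algebraic curve
of arithmetic genus zero.

Several of the tools are borrowed. We use Ziglin's lemma \cite{Zig} and
Vey's normal form \cite{Vey}. The invariance of first integrals under the
semisimple part of a vector field is familiar from normal form theory
\cite{Zung}. The residue argument is a form of the converse of Abel's
theorem \cite{Gri}. The use of Abel's theorem with multiplicities to
construct superintegrable systems is due to Tsiganov \cite{Ts}, and our
polynomial constants follow the ladder method of \cite{KKM10}, written in
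Jacobi's polynomial coordinates \cite{Mum}. Trees of lines occur in the
classification of separation coordinates on spheres \cite{SV}.

\section{Nondegenerate potentials of arbitrary order}

We begin with what superintegrability implies at an equilibrium.

\begin{lemma}\label{eq}
Let $H$ be superintegrable, let $x$ be a critical point of $V$, and put
$A=g^{-1}\nabla^2V(x)$.
\begin{enumerate}
\item[(i)] Either $A$ is nilpotent, or it is diagonalizable with eigenvalues
proportional to $k_1^2,\dots,k_n^2$, where the $k_i$ are positive integers.
\item[(ii)] In the second case, take any formal canonical coordinates
centered at $(x,0)$ in which $H$ commutes with its quadratic part $H_2$.
Then $H$ is a power series in $H_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ziglin's lemma \cite{Zig} states that from $r$ functionally independent
meromorphic germs one can form $r$ polynomials whose lowest order
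homogeneous parts are independent. So the linearized flow $e^{tB}$ has
$2n-1$ independent rational invariants. They are invariant under the Zariski
closure of $\{e^{tB}\}$. This is the product of a torus and a unipotent
group of dimension at most one, and a general vector has trivial stabilizer
in it. Hence it has dimension one, so $B$ is nilpotent, or semisimple with
commensurable eigenvalues. The linearized equation is $\ddot x=-2Ax$, and a
vector in $\ker A$ gives a nontrivial Jordan block of $B$. This proves (i).

Let $X$ and $X_2$ be the Hamiltonian vector fields of $H$ and $H_2$. The
flow of $X_2$ has a complex period $T$, while $Y=X-X_2$ commutes with $X_2$
and has no linear part. Let $f/h$ be a constant of the motion, with $f,h$
formal series. From $X^mf=(f/h)X^mh$ we get
\[
h\,e^{tX}f=f\,e^{tX}h .
\]
For $t\in T\mathbb Z$ we may replace $X$ by $Y$ here. Each Taylor coefficient
of the resulting identity is polynomial in $t$, so it holds for all $t$, and
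$Y(f/h)=0$. Thus $X$ and $X_2$ share $2n-1$ independent invariants, and
$dH\wedge dH_2=0$. Subtract from $H$ a polynomial in $H_2$ and let $G$, of
degree $m$, be the lowest remaining term. Then $dG\wedge dH_2=0$, and Euler's
identity gives $G^2={\rm const}\cdot H_2^m$. As $H_2$ is irreducible, $G$ is
a multiple of a power of $H_2$. Induction on $m$ proves (ii).
\end{proof}

For a nondegenerate family the second case holds at each regular point. The
ratios of the $k_i$ are rational and continuous, hence locally constant. We
call the $k_i$ the {\bf frequencies} of the family.

\begin{theorem}\label{bound}
A superintegrable family of real potentials on a Riemannian manifold has
dimension at most $n+2$. If it has dimension $n+2$, it is nondegenerate.
\end{theorem}

\begin{proof}
We may assume $\dim\V<\infty$. Let $\V_x^r$ be the space of potentials whose
$r$-jet vanishes at $x$, and work on an open set where $\V_x^1$ and $\V_x^2$
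have constant dimension. A real symmetric nilpotent matrix is zero, so by
Lemma \ref{eq} every nonzero Hessian of an element of $\V^1_x$ is definite.
A plane of symmetric matrices contains a path from $Q$ to $-Q$ avoiding zero,
so it cannot have this property. Hence all these Hessians are multiples of
one definite form $Q$, and $\dim\V^1_x/\V^2_x\le1$.

Let $x\mapsto V^x\in\V_x^2$ be a local section, and let $W_l\in\V$ be its
derivative with respect to the base point in the direction $l$.
Differentiating the conditions that define $\V^2_x$ shows that
$W_l\in\V^1_x$, with Hessian $-\partial_l\partial_i\partial_jV^x(x)$. This
equals $\mu_lQ_{ij}$ and is totally symmetric. Since $Q$ has rank $n\ge2$,
we get $\mu=0$. So $W_l\in\V_x^2$, and $\V^2_x$ does not depend on $x$. Its
elements vanish on an open set, so $\V^2_x=0$. Both claims follow.
\end{proof}

We next settle the case of equal frequencies, which is the case of the
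canonical equations of \cite{KKM07}. Section 2 of that paper recalls that, in
3D, five second order symmetries imply six and that the symmetry algebra
closes. Both facts hold in every dimension, and one need not assume that any
second order symmetry exists.

\begin{theorem}\label{iso}
Let $\V$ be a nondegenerate superintegrable family with equal frequencies.
Near a regular point it has $n(n+1)/2$ second order constants of the motion,
whose quadratic parts are independent of the potential and pointwise linearly
independent. For general $V$, $2n-1$ of them are functionally independent.
Every constant of the motion that is polynomial in the momenta and the
parameters is a polynomial in these, the parameters, and $\binom{n+1}3$ third
order constants. The third order ones are not needed if it is even in the
momenta.
\end{theorem}

\begin{proof}
Choose coordinates with $g_{ij}(0)=\delta_{ij}$, and write
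$V=\alpha U+2\sum\beta_iV_i$ with $U=|x|^2+O(x^3)$, $V_i=x_i+O(x^2)$. Give
$x,p,\alpha,\beta$ the {\it orders} $0,1,2,2$ and the {\it weights}
$1,1,0,1$. Then $\delta=\frac12\{\,\cdot\,,H\}$ raises the order by one, and
$\delta=\delta_0+(\mbox{terms that raise the weight})$, where
\[
\delta_0=p\cdot\partial_x-(\alpha x+\beta)\cdot\partial_p .
\]
The kernel of $\delta_0$ contains $\alpha$, the $\beta_i$, and
\begin{gather*}
S_{ij}=p_ip_j+\alpha x_ix_j+\beta_ix_j+\beta_jx_i,\qquad
R_{ij}=(\alpha x_i+\beta_i)p_j-(\alpha x_j+\beta_j)p_i,\\
D_{ijk}=\det(x,p,\beta)_{ijk}.
\end{gather*}
At $\alpha=0$ the operator $\delta_0$ is the raising operator of $sl_2$ on
$n$ binary quadratics $(x_i,p_i,\beta_i)$. Its kernel is their algebra of
covariants, that is, of $SO(3)$-invariants of $n$ vectors and one null
vector. By the first fundamental theorem \cite{Weyl} it is generated by the
scalar products $\beta_i,S_{ij}$ and the determinants $R_{ij},D_{ijk}$, and
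its part of even order is generated by the scalar products. So {\it every
polynomial in the kernel at $\alpha=0$ extends to one in $\ker\delta_0$.}

This has two consequences. First, by subtracting such an extension and
dividing by $\alpha$, we see that the listed elements generate
$\ker\delta_0$, and that $\alpha,\beta_i,S_{ij}$ generate its even part.
Second, let $f\in\C[x,p,\beta,\alpha^{\pm1}]$ and suppose that $\delta_0f$ has
no pole in $\alpha$. Removing the most singular term repeatedly, we can write
\begin{equation}\label{split}
f=f'+f'',\qquad f'\in\C[x,p,\beta,\alpha],\qquad\delta_0f''=0,
\end{equation}
preserving order and weight.

Now put $\alpha=1$. For small $\beta$ the Hamiltonian has an equilibrium
depending holomorphically on $\beta$. After an affine canonical change its
quadratic part is $\omega(\beta)N$, with $N=|Q|^2+|P|^2$ and $\omega(0)=1$.
Birkhoff normalization divides only by integer multiples of $\omega(\beta)$,
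so it can be carried out with coefficients holomorphic in $\beta$. By Lemma
\ref{eq}(ii) the result is a series in $N$ for each $\beta$. The normal
coordinates are series $Q=x+\beta+\cdots$, $P=p+\cdots$ in $(x,p,\beta)$, and
each polynomial in $Q,P,\beta$ that commutes with $N$ is a formal constant of
the motion. Take the even or odd part in $p$ and restore $\alpha$ by
homogeneity. We find that every homogeneous element of $\ker\delta_0$ in
$\C[x,p,\beta,\alpha^{\pm1}]$ is the lowest weight term of a formal solution
of $\delta G=0$ of the same order.

Let $G=\sum G_w$ be such a solution whose lowest term has no pole in
$\alpha$. If no term of weight below $w$ has a pole, then $\delta_0G_w$ has
none. Split $G_w$ as in (\ref{split}) and subtract from $G$ a formal solution
with lowest term $f''$. Continuing in this way, we obtain a solution with the
original lowest term and no poles. Having fixed order, it is polynomial in
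$p,\alpha,\beta$. Its coefficients satisfy a triangular system of
inhomogeneous Killing equations. Such a system is of finite type \cite{Wolf},
so its formal solutions converge.

Thus $S_{ij},R_{ij},D_{ijk}$ are the lowest terms of true constants of the
motion. The independence statements follow from those for the $S_{ij}$.
Finally, the lowest term of any constant of order $d$ lies in $\ker\delta_0$
and has weight at most $d$. Subtracting a polynomial in the lifted generators
raises this weight, so after finitely many steps nothing remains.
\end{proof}

In particular, brackets $\{S,\{S',S''\}\}$ and products of two brackets
$\{S,S'\}$ of second order constants are polynomials in the second order
constants and the parameters. So the quadratic algebra always closes.

\section{Separable systems on trees of lines}

A family is {\bf separable} if near some point there are orthogonal
coordinates $u_i$ in which the Hamilton--Jacobi equation separates for every
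$V\in\V$. By St\"ackel's theorem \cite{Kal} this means the following. There
is a space $\mathcal C$ of tuples $c=(c_1(u_1),\dots,c_n(u_n))$ such that
\[
c\mapsto U_c=\sum_ig^{ii}c_i
\]
maps $\mathcal C$ onto $\V$. The kernel $\Lambda$ has dimension $n-1$, and at
each point evaluation maps it isomorphically onto the hyperplane
$\sum g^{ii}z_i=0$. Fix $e$ with $U_e=1$. For $V=U_a$ the separation equations
\begin{equation}\label{sep}
p_i^2=c_i(u_i),\qquad c=He-a+\lambda,\qquad\lambda\in\Lambda,
\end{equation}
determine $H$ and $\lambda$ as $n$ commuting second order constants of the
motion.

Fix a point $x$ and put $t_i=u_i-x_i$. A potential vanishing at $x$ is $U_c$
for a unique $c$ with every $c_i$ vanishing there. Its gradient at $x$ is
then $(g^{ii}c_i')$, and if this is zero its Hessian is
${\rm diag}(g^{ii}c_i'')$. Hence $x$ is a regular point if and only if
$\dim\mathcal C=2n+1$ and the tuples with double zeros at $x$ are the
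multiples of a single tuple
\begin{equation}\label{c0}
c^0_i=b_i^2t_i^2+O(t_i^3),\qquad b_i\ne0 .
\end{equation}
The eigenvalues of $A$ are then proportional to $(g^{ii}b_i)^2$.

We now describe the model systems. A {\bf tree of lines} $\Gamma$ is a finite
set of projective lines $\Gamma_\nu$, each with a coordinate $u$ and an
integer $d_\nu\ge1$, where $\sum d_\nu=n$. The lines are glued at finite
points, called {\bf junctions}, so that the result is connected and has no
cycles. Any number of lines may pass through a junction. Let $\PP_r$ be the
space of functions that are polynomials of degree $\le rd_\nu$ on each
$\Gamma_\nu$ and take a single value at each junction. It has dimension
$rn+1$.

Let $F$ be a nonzero polynomial of degree $\le d_\nu+2$ on each line. We call
$F$ {\bf admissible} if
\begin{itemize}
\item it vanishes at every junction,
\item at a junction of two lines its two derivatives are opposite,
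\item at a junction of three or more lines all its derivatives $F'$ vanish.
\end{itemize}
Let $\Omega$ be the space of functions $\rho$ that are rational and
$O(u^{d_\nu-2})$ at infinity on each line, with no finite poles except simple
poles at the junctions, where the residues sum to zero. It has dimension
$n-1$ and is spanned by two kinds of element, each extended by zero: the
powers $u^j$, $0\le j\le d_\nu-2$, on one line, and the functions
$\pm1/(u-s)$ on two lines through a junction $s$. Testing on these elements
shows that a function $F$, rational and nonzero on each line, is admissible
if and only if
\begin{equation}\label{adm}
F\,\Omega\subset\PP_2 .
\end{equation}

Take $d_\nu$ distinct points on each $\Gamma_\nu$, away from the zeros of
$F$. These are our coordinates $u_1,\dots,u_n$. Up to a factor there is one
$\xi\in\PP_1$ vanishing at them. For positive integers $k_i$ and
$a,e\in\PP_2$ put
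\begin{equation}\label{tree}
H=\frac1{V_e}\left(\sum_{i=1}^n\frac{k_i^2F(u_i)}{\xi'(u_i)}\,p_i^2+V_a\right),
\qquad V_a=\sum_{i=1}^n\frac{a(u_i)}{F(u_i)\xi'(u_i)} .
\end{equation}
We fix $e$, work where $V_e\ne0$, and let $a$ vary. The factor in $\xi$
cancels from $H$. A change of $e$ is a St\"ackel transform.

The residue theorem on each line gives
\begin{equation}\label{res}
\sum_i\frac{\rho(u_i)}{\xi'(u_i)}=0\qquad(\rho\in\Omega),
\end{equation}
since the contributions of the junctions cancel. If $\rho$ vanishes at all
the $u_i$, then $\rho\,du/\xi$ has poles only at the junctions. Working inward
from the ends of the tree we find $\rho=0$. So evaluation maps
$\Lambda=F\Omega$ isomorphically onto the hyperplane defined by $V_c=0$.
Hence (\ref{tree}) is separable, with separation equations
\begin{equation}\label{septree}
y_i^2=c(u_i),\qquad y_i=k_iF(u_i)p_i,\qquad c=He-a+\lambda\in\PP_2 .
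\end{equation}
An element of $\PP_2$ with double zeros at the $u_i$ is a multiple of
$\xi^2$. By the discussion of (\ref{c0}), $c\mapsto V_c$ therefore has kernel
exactly $\Lambda$, and the family is nondegenerate. We may take
$b_i=\xi'(u_i)/k_iF(u_i)$, and then $g^{ii}b_i=k_i/V_e$.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every tree of lines and every admissible $F$, the Hamiltonians
(\ref{tree}) form a separable nondegenerate superintegrable family with
frequencies $k_1,\dots,k_n$.
\item[(b)] Every separable nondegenerate superintegrable family, of any order
and on any metric, is locally of the form (\ref{tree}).
\item[(c)] All members of the family (\ref{tree}) are polynomially
superintegrable if and only if $k_i=k_j$ whenever $u_i$ and $u_j$ lie on the
same line.
\end{enumerate}
\end{theorem}

The potentials $V_a/V_e$ do not involve the $k_i$. Setting $k_i=1$ and using
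Theorem \ref{iso}, we obtain the following.

\begin{corollary}
Every separable nondegenerate superintegrable family arises from a second
order one, with the same potentials, by the substitution $p_i\mapsto k_ip_i$
in separable coordinates.
\end{corollary}

Three examples show how the known systems fit in.

\medskip\noindent{\bf One line.} For $\deg F\le n$ and $e=Fu^{n-1}$ we get
\[
H=\sum_i\frac{k_i^2F(u_i)p_i^2+a(u_i)/F(u_i)}{\prod_{j\ne i}(u_i-u_j)} .
\]
With equal $k_i$ these are the generic Euclidean systems in Jacobi elliptic
coordinates, of which there are seven for $n=3$ \cite{KKM07}. With unequal
$k_i$ they are superintegrable, but for general $a$ they are not polynomially
superintegrable at any order.

\medskip\noindent{\bf A star.} Take $n$ lines through the junction $u=0$, with
$F=u^2$ on each, $\xi=1-u/u_i$ and $V_e=-1$. The substitution
$u_i=4/(k_ix_i)^2$ gives the caged anisotropic oscillator
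\[
H=\sum_i\left(p_{x_i}^2+\alpha k_i^2x_i^2+\beta_i/x_i^2\right)+\gamma .
\]

\noindent{\bf Two lines.} Take $n=2$ and two lines meeting at $u=0$, with
$F=4u$ on one and $F=4u(u-1)$ on the other. Put $u_1=r^2$,
$u_2=1/\cos^2\phi$, $\xi(0)=1$ and $V_e=-r^2$. Up to an additive constant,
\[
H=k_1^2p_r^2+\alpha r^2+\frac1{r^2}\left(k_2^2p_\phi^2+\frac\beta{\cos^2\phi}
+\frac\gamma{\sin^2\phi}\right),
\]
which is the system of \cite{TTW}. The choice $V_e=-r^4$ gives that of
\cite{PW}.

\section{Residues and algebraic curves}

In this section we prove Theorem \ref{main}(b). Let $\V$ be separable,
nondegenerate and superintegrable, and fix a regular point $x$ in the
separable chart. By Lemma \ref{eq}(i) we can choose the signs in (\ref{c0})
so that $g^{ii}b_i=\omega k_i$. For $c$ in a small ball about $c^0$ define the
actions
\[
I_i(c)=\frac1{2\pi\sqrt{-1}}\oint_{|t_i|=\varepsilon}\sqrt{c_i}\,dt_i ,
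\]
using the branch close to $b_it_i$.

\begin{lemma}\label{action}
The derivative of $\sum k_iI_i$ in the direction of any $\lambda\in\Lambda$
is zero.
\end{lemma}

\begin{proof}
It is enough to prove this on each coset of $\C e+\Lambda$ near $c^0$. The
coset of $c$ consists of the tuples (\ref{sep}) for the potential $V=-U_c$.
This potential has a critical point near $x$, and by continuity $g^{ii}b_i$
is proportional to $k_i$ there too. To simplify notation we take this point
to be $x$.

The $I_i$ are local coordinates on the coset. Through (\ref{sep}) they become
commuting functions on phase space, with
\[
I_i=\frac{p_i^2-b_i^2t_i^2}{2b_i}+\cdots,\qquad
H=V(x)+2\omega\sum k_iI_i+\cdots .
\]
Vey's theorem \cite{Vey} says that $n$ commuting holomorphic functions with a
common critical point, whose quadratic parts span a Cartan subalgebra of
$sp(2n,\C)$, are functions of the products $Q_iP_i$ in suitable holomorphic
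canonical coordinates. Now $2\pi\sqrt{-1}\,Q_iP_i$ is, up to sign, the
integral of $\sum p_l\,dt_l$ over a loop in a level set of the $I_l$. A
general level set lies in a product of annuli $p_l^2=c_l(t_l)$, so $Q_iP_i$
is an integer combination of the $I_l$. Comparing quadratic parts, we may
assume $Q_iP_i=I_i$.

Thus $H$ is a function of the $Q_iP_i$ and commutes with its quadratic part.
By Lemma \ref{eq}(ii) it is a function of $\sum k_iI_i$ alone. So on the
coset $\sum k_iI_i$ is a function of $H$, and $H$ is constant along
$\Lambda$.
\end{proof}

Consider $n$-tuples of meromorphic germs, the $i$-th at $t_i=0$. Let
$\mathcal W=\{c/c^0:c\in\mathcal C\}$, and let $\OO$ be the algebra of tuples
generated by $\mathcal W$. Since $x$ is regular, $\mathcal W$ contains the
constants and realizes every system of principal parts of order at most two.
In particular it contains, for each $i$, an element $z_i$ whose only pole is
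a simple pole in the $i$-th entry. Taking powers, we see that
\begin{equation}\label{pp}
\mbox{$\OO$ realizes every system of principal parts.}
\end{equation}

For $\lambda\in\Lambda$ let $\eta_\lambda$ be the tuple of forms
$k_i\lambda_i\,dt_i/\sqrt{c_i^0}$. These have at most simple poles, with
residues $g^{ii}\lambda_i(x_i)/\omega$. So the residue vectors are exactly
the vectors with sum zero. Lemma \ref{action} says that
$\sum k_i\oint\lambda_i\,dt_i/\sqrt{c_i}=0$. Put $c=(1+\epsilon f)c^0$ with
$f\in\mathcal W$, and expand in $\epsilon$. No coefficient of the binomial
series vanishes, so $\sum\Res f^m\eta_\lambda=0$ for every $m$. By
polarization,
\begin{equation}\label{abel}
\sum_{i=1}^n\Res_{t_i=0}f\eta_\lambda=0\qquad(f\in\OO,\ \lambda\in\Lambda).
\end{equation}

\begin{lemma}\label{const}
An element of $\OO$ without poles is constant.
\end{lemma}

\begin{proof}
By (\ref{abel}) its vector of values is orthogonal to every vector with sum
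zero, so the $n$ values are equal. Subtracting a constant, we obtain
$f\in\OO$ vanishing at all $n$ points. Then $f\eta_\lambda$ is holomorphic
and pairs to zero with $\OO$. By (\ref{pp}) it is zero. As $n\ge2$, we can
choose $\lambda$ with all residues nonzero, and so $f=0$.
\end{proof}

Let $\OO_r\subset\OO$ consist of the elements with poles of order $\le r$. By
(\ref{pp}) and Lemma \ref{const}, $\dim\OO_r=rn+1$. Moreover $\OO_r$ is
spanned by the polynomials of degree $\le r$ in $z_1,\dots,z_n$, and
$\OO_2=\mathcal W$.

The algebra $\OO$ embeds in a product of $n$ fields, and has nonconstant
image in each. So it is the coordinate ring of a reduced curve in $\C^n$. Let
$\Gamma\subset\mathbb P^n$ be its closure, which has Hilbert function $rn+1$.
The leading parts of the elements of $\OO_r$ are arbitrary, so the hyperplane
at infinity meets $\Gamma$ in $n$ reduced points $O_1,\dots,O_n$. These are
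smooth points, and $t_i$ is a local coordinate at $O_i$. By Lemma \ref{const}
the curve is connected, and by its Hilbert function it has arithmetic genus
zero.

Suppose $\Gamma$ has $N$ components, of geometric genera $g_\nu$. Let $n_s$
be the number of branches at a singular point $s$, and $\delta_s$ its delta
invariant. Then
\[
0=\sum_\nu g_\nu+\sum_s\delta_s-(N-1),\qquad\delta_s\ge n_s-1,\qquad
\sum_s(n_s-1)\ge N-1,
\]
the last by connectedness. So every $g_\nu$ is zero and both inequalities are
equalities. This means that the components are lines, that there are no
cycles, and that a function is regular at $s$ as soon as its branches are
regular and take the same value. Thus $\Gamma$ is a tree of lines, where
$d_\nu$ is the number of points $O_i$ on $\Gamma_\nu$.

Choose the coordinate $u$ on each line so that the $O_i$ and the junctions
are finite. Let $\xi_0\in\PP_1$ vanish at the $O_i$. Then
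$\OO_r=\PP_r/\xi_0^r$, so $c\mapsto\hat c=\xi_0^2\,c/c^0$ identifies
$\mathcal C$ with $\PP_2$.

The forms $\rho\,du/\xi_0$, $\rho\in\Omega$, satisfy (\ref{abel}) by the
residue theorem, and their residue vectors at the $O_i$ are exactly the
vectors with sum zero. By (\ref{pp}), a tuple of forms with simple poles that
satisfies (\ref{abel}) is determined by its residues. Hence these forms are
precisely the $\eta_\lambda$.

Define a germ $F$ at each $O_i$, holomorphic and nonzero there, by
$k_i\sqrt{c^0_i}\,dt_i=\xi_0\,du/F$. Then
\begin{equation}\label{final}
c_i\,dt_i^2=\frac{\hat c\;du^2}{k_i^2F^2},\qquad
\eta_\lambda=\frac{\hat\lambda\,du}{F\xi_0}.
\end{equation}
The second formula shows that $\hat\Lambda=F\Omega$. Taking $\lambda$ with
all residues nonzero, we see that the germs $F$ at the points of one line
come from a single rational function $\hat\lambda/\rho$. By (\ref{adm}), $F$
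is admissible. The first formula in (\ref{final}) now turns (\ref{sep}) into
(\ref{septree}). This proves Theorem \ref{main}(b).

\section{Completion of the proof}

It remains to find the constants of the motion of (\ref{tree}). For general
$a$ and general values of $H$ and $\lambda$, the function $c$ is a general
element of $\PP_2$. Then $y^2=c(u)$ defines over each line a smooth curve
$C_\nu$ of genus $d_\nu-1$, and $c\ne0$ at the junctions. The level set of
$H,\lambda$ is an open part of
\[
T_c=\prod_\nu C_\nu^{\,d_\nu}.
\]
Up to a change of time, the motion on $T_c$ is given by the vector field
\begin{equation}\label{flow}
X=\sum_i\frac{k_iy_i}{\xi'(u_i)}\,\partial_{u_i}.
\end{equation}
We fix positive integers $m_i$ proportional to $1/k_i$.

It suffices to construct constants $G_1,\dots,G_{2n-1}$ that are rational in
$u,p,a$ and independent for general $a$. Indeed, approach a special value of
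$a$ along a general line with parameter $\epsilon$, and scale the $G_j$ to be
finite at $\epsilon=0$. If their limits are dependent, take a polynomial
relation $R$ of least degree between them. Replace by $R(G)/\epsilon$ one
$G_j$ that occurs in $R$. This lowers the order of vanishing of
$dG_1\wedge\dots\wedge dG_{2n-1}$ at $\epsilon=0$, so the process ends with
independent limits. It preserves polynomiality in the momenta.

\subsection{Rational constants of the motion}

By (\ref{res}), the $n-1$ independent closed forms
\begin{equation}\label{forms}
\sum_im_i\frac{\rho(u_i)\,du_i}{y_i},\qquad\rho\in\Omega,
\end{equation}
annihilate $X$. Let $J_\nu$ be the generalized Jacobian of $C_\nu$ whose
modulus consists of the points over the junctions \cite{Serre}. The invariant
forms on $\prod J_\nu$ correspond to tuples of differentials with at most
simple poles at these points. Among them, the tuples $\rho\,du/y$ are singled
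out by linear conditions on the residues, with integer coefficients: the two
residues over a junction on each $C_\nu$ are opposite, and the residues at
points with the same $(u,y)$ sum to zero. So they are the invariant forms on
the quotient $J$ of $\prod J_\nu$ by a subtorus.

The forms (\ref{forms}) are thus the pullbacks of the invariant forms under
the rational map $T_c\to J$ that adds the Abel images of the points
$(u_i,y_i)$ with multiplicities $m_i$. Hence the general trajectory is an
algebraic curve. An algebraic foliation by curves whose general leaf is
algebraic has a complete set of rational first integrals \cite{GM}. Applying
this on $(u,p,a)$-space proves Theorem \ref{main}(a).

\subsection{Polynomial constants of the motion}

Suppose that $k_i=k_\nu$ for all the coordinates on $\Gamma_\nu$. Let $s$ be
a junction on $\Gamma_\nu$, or any fixed point away from the $u_i$ if there
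is only one line. Choose $\kappa$ with $\kappa^2=c(s)$, and normalize
$\xi(s)=1$. On $\Gamma_\nu$ define polynomials $\zeta,\chi$ of degree
$\le d_\nu$ by
\[
\zeta(u_i)=y_i,\qquad\zeta(s)=\kappa,\qquad c=\zeta^2+\xi\chi .
\]
Then $\chi(s)=0$, and the coefficients of $\chi$ are polynomial in $p$ and
$\kappa$.

Differentiating $\xi(u_i)=0$ gives $(X\xi)(u_i)=-k_\nu y_i$. Also
$(X\xi)(s)=0$, so $X\xi=k_\nu(\kappa\xi-\zeta)$. Then $Xc=0$ becomes
\[
\zeta\,(2X\zeta-k_\nu\chi)+\xi\,(X\chi+k_\nu\kappa\chi)=0 .
\]
The first bracket has degree $\le d_\nu$ and vanishes at the $u_i$ and at
$s$, so it is zero. Hence
\begin{equation}\label{ladder}
X\chi=-k_\nu\kappa\chi .
\end{equation}
Let $\Gamma_\nu,\Gamma_\mu$ pass through $s$, where $\mu=\nu$ is allowed. Let
$A$ be a coefficient of $\chi$ on $\Gamma_\nu$ formed with $\kappa$, and $B$
a coefficient of $\chi$ on $\Gamma_\mu$ formed with $-\kappa$. By
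(\ref{ladder}), $A^{k_\mu}B^{k_\nu}$ is a constant of the motion. Write it as
$G_0+\kappa G_1$, with $G_0,G_1$ polynomial in $p$. The sign of $\kappa$ is
arbitrary, so both $G_0$ and $G_1$ are constants of the motion.

To count them, note first that the coefficients of $\chi$ are local
coordinates on $C_\nu^{d_\nu}$. For if a tangent vector $Y$ has $Y\chi=0$,
then $2\zeta\,Y\zeta+\chi\,Y\xi=0$. At a general point $\zeta$ has $d_\nu$
distinct zeros, none shared with $\chi$. Then $Y\xi$ vanishes at these and at
$s$, so $Y\xi=0$ and $Y=0$.

Now let $Y$ be tangent to $T_c$ at a general point and annihilate all our
constants. Those with $\mu=\nu$ show that $Y\chi$ is a multiple of $\chi$. So
on each factor $C_\nu^{d_\nu}$ the vector $Y$ is a multiple of $X$. Those
with $\mu\ne\nu$ show that the multiples agree on adjacent lines. The tree is
connected, so $Y$ is a multiple of $X$. Together with $H$ and $\lambda$ we
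have $2n-1$ independent polynomial constants. This proves sufficiency in
Theorem \ref{main}(c).

\subsection{Unequal frequencies on a single line}

The obstruction in the remaining case comes from the following fact.

\begin{lemma}\label{line}
Let $C$ be the smooth curve $y^2=c(u)$ of genus $d-1\ge1$. Let
$m_1,\dots,m_d$ be positive integers, not all equal, and let
$\psi:C^d\to{\rm Jac}(C)$ be the Abel map with these multiplicities. Let $G$
be a rational function on $C^d$ that is locally constant on the general fibre
of $\psi$, and has poles only on divisors $u_i={\rm const}$ (possibly
$\infty$) and $u_i=u_j$. Then $G$ is constant.
\end{lemma}

\begin{proof}
A polar component cannot map onto the Jacobian, because $G$ is finite on the
general fibre. Each component of the listed divisors does map onto it, with
one exception: the {\it antidiagonal} $u_i=u_j$, $y_i=-y_j$, when $m_i=m_j$.
So all polar components are antidiagonals.

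Suppose there is one, say for the pair $1,2$. After relabeling,
$\mu=m_3/m_1\ne1$. Take a point on it with $u_1=u_2=u_3=w$,
$y_1=-y_2=y_3$, and $u_j=w_j$ for $j\ge4$, where $w$ and the $w_j$ are
general. Let $t_i$ be the displacements of the $u_i$. With
$\rho_0=\prod_{j\ge4}(u-w_j)$, use the basis $\rho\,du/y$ of holomorphic
differentials given by $\rho=\rho_0$, $(u-w)\rho_0$ and
$(u-w)^2\rho_0/(u-w_j)$. Up to constant factors, the components of $\psi$ are
\begin{gather*}
\psi_0=t_1-t_2+\mu t_3+O(t^2),\qquad\psi_j=t_j+O(t^2)\quad(j\ge4),\\
\psi_1=t_1^2-t_2^2+\mu t_3^2+\sum_{j\ge4}\beta_jt_j^2+O(t^3).
\end{gather*}
On the surface $\psi_0=\psi_4=\dots=\psi_d=0$ the quadratic part of $\psi_1$
is $\mu t_3(t_3-t_1-t_2)$, which is nondegenerate. By the Morse lemma with
parameters there are local coordinates $\psi_0,\psi_4,\dots,\psi_d,z,z'$ in
which $\psi_1=zz'+\varphi(\psi_0,\psi_4,\dots,\psi_d)$. Hence $G$ is locally
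a meromorphic function of $\psi$, and its polar set contains both branches of
the fibre through our point.

One branch has tangent $(t_1,t_2,t_3)=(1-\mu,1+\mu,2)$. Since
$\mu\ne0,\pm1$, the $u_i$ are distinct along it. So it lies in no
antidiagonal, a contradiction. Thus $G$ has no poles and is constant.
\end{proof}

\subsection{Unequal frequencies on a tree}

Suppose that the $k_i$ are not all equal on $\Gamma_\nu$, and that $H$ is
polynomially superintegrable for a general $a$. We derive a contradiction in
three steps.

\medskip\noindent{\bf The coefficients can be taken rational.} By Theorem
\ref{main}(a) and its proof there are independent constants
$R_1,\dots,R_{2n-1}\in\C(u,p)$. Let $B\in\C(u)[p]$ be the product of their
reduced denominators. Then $\{B,H\}=\sigma B$, with $\sigma$ of degree at
most one in $p$. Let $G$ be a constant of the motion that is polynomial in
$p$. The $(N+1)^{2n}$ functions
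\[
B^NG^{e_0}R_1^{e_1}\cdots R_{2n-1}^{e_{2n-1}},\qquad0\le e_j\le N,
\]
are polynomials of degree $O(N)$ in $p$ that satisfy $\{f,H\}=N\sigma f$.

Given a solution $f$, take its top degree part in $p$, and then the lowest
Taylor term of this at a general point. The result is a Killing tensor of
flat space. Those of rank $d$ form a space of dimension $O(d^{2n-2})$
\cite{Wolf}, so our functions span a space of dimension $O(N^{2n-1})$.
(Compare \cite{Kru}.) For large $N$ they are linearly dependent, and
therefore $G$ is algebraic over $\C(u,p)$. Its conjugates are again
polynomial in $p$ and constants of the motion, and so are the coefficients of
its minimal polynomial. Hence there are $2n-1$ independent constants in
$\C(u)[p]$.

\medskip\noindent{\bf The poles are restricted.} Let $\RR$ be the ring of
rational functions on a general $T_c$ that are killed by $X$ and have poles
only on divisors $u_i={\rm const}$, or $u_i=u_j$ with both points on one
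line. We claim that our constants restrict to elements of $\RR$.

Their poles on $T_c$ are invariant under $X$ and lie over finitely many fixed
hypersurfaces of $u$-space. Take such a hypersurface that is not of the
permitted type, and a general point $u$ on it. As $H$ and $\lambda$ vary, $y$
takes all values if $V_e\ne0$. If $V_e=0$ it takes all values on the
nondegenerate quadric $\sum y_i^2/F(u_i)\xi'(u_i)=-V_a\ne0$, each for a
one-parameter family of $(H,\lambda)$. In both cases $X$ is tangent to the
hypersurface only on a set of dimension at most $2n-2$ in
$(u,y,H,\lambda)$-space. This set contains no divisor of a general $T_c$,
which proves the claim. So $\RR$ has transcendence degree $n-1$.

Let $f$ be a nonconstant rational function on ${\rm Jac}(C_\nu)$, pulled back
to $C_\nu^{d_\nu}$ by the map $\psi$ of Lemma \ref{line}. Let $Z$ be a
component of a general level set $f=b$. It is not one of the permitted polar
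divisors. By (\ref{forms}) we have $Xf=0$, so $1/(f-b)$ is algebraic over
$\RR$, and the leading coefficient of its equation vanishes over $Z$. Hence
the ideal $\mathfrak z\subset\RR$ of functions vanishing over $Z$ is nonzero.

\medskip\noindent{\bf The other lines can be removed.} Normalize $\xi$ to be
monic on $\Gamma_\nu$. For each junction $s$ on $\Gamma_\nu$, let
$\Gamma^s$ be the part of the tree attached to $\Gamma_\nu$ at $s$. Then
\[
X=X_\nu+\sum_s\frac{X_s}{\xi(s)},\qquad
X_s=\xi(s)\sum_{u_i\in\Gamma^s}\frac{k_iy_i}{\xi'(u_i)}\,\partial_{u_i}.
\]
Here $X_\nu$ and the $\xi(s)$ involve only the variables on $\Gamma_\nu$,
and $X_s$ involves only those on $\Gamma^s$. The $X_s$ commute with each
other and with $X$, and they preserve $\RR$ and $\mathfrak z$.

They also act locally finitely. Because of the form of its poles, any
$G\in\RR$ is a finite sum $\sum g_rh_r$, where the $g_r$ depend on the
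variables on $\Gamma^s$, and the $h_r$ are linearly independent functions of
the others. Write $\xi(s)X=X_s+X_s'$, where $X_s'$ involves only the other
variables. Then $\sum(X_sg_r)h_r=-\sum g_rX_s'h_r$, so $X_s$ preserves the
span of the $g_r$.

Therefore $\mathfrak z$ contains a common eigenvector $G\ne0$, with
$X_sG=\epsilon_sG$. Give general values to the variables not on $\Gamma_\nu$.
We obtain a nonzero function $h$ on $C_\nu^{d_\nu}$ that vanishes on $Z$ and
satisfies
\[
X_\nu h=-\Big(\sum_s\frac{\epsilon_s}{\xi(s)}\Big)h .
\]
Let $\bar h$ be its image under $y\mapsto-y$. This map changes the sign of
$X_\nu$, so $X_\nu(h\bar h)=0$. The field $X_\nu$ is tangent to the fibres of
$\psi$, and $h\bar h$ has only permitted poles. By Lemma \ref{line} it is
constant. But it is nonzero and vanishes on $Z$. This contradiction completes
the proof of Theorem \ref{main}.

\section{Outlook}

The separable nondegenerate systems are now known at every order and in every
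dimension. For $n=3$ there are four trees: a single line, two lines, a chain
of three lines, and a star. Theorem \ref{iso} adds that the ten potentials of
\cite{KKM07} remain the only superintegrable solutions of the canonical
equations in complex Euclidean 3-space when constants of any order are
allowed. Real systems are real forms of (\ref{tree}), which we have not
enumerated.

For complex metrics the separability assumption in Theorem \ref{main} is
needed. On $\C^6$ take
\[
H=\sum_{i=1}^3p_{x_i}p_{y_i}+\alpha\,(x_1y_1+4x_2y_2+16x_3y_3+x_1x_2x_3)
+\sum_{i=1}^3(\beta_ix_i+\gamma_iy_i)+\gamma_0 .
\]
This family is nondegenerate. The $x_i$ are oscillators with frequencies in
the ratio $1:2:4$, and they drive the $y_i$ without resonance. So a
polynomial change of variables makes the flow linear and periodic when
$\alpha\ne0$, and the family is polynomially superintegrable. However, a
Killing tensor compatible with all linear potentials is constant. Separable
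coordinates would therefore diagonalize the matrices $A(x)$ in a constant
frame. This is impossible, since $A(x)$ has constant eigenvalues but is not
constant.

This example has split signature, and we know of no Riemannian one. The main
question we leave open is whether every Riemannian superintegrable family of
dimension $n+2$ is separable. If so, Theorems \ref{bound} and \ref{main}
classify all Riemannian families with the maximum number of parameters. A
second question is which of the systems (\ref{tree}) remain superintegrable
after quantization. The example of \cite{KKM13} shows that corrections to the
potential can be necessary.

\end{document}
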